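\documentclass{article}
\usepackage{amsmath,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\title{XCB by Hand: A Short Proof for the Last Shortest Single Axiom of the Equivalential Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2002 Wos, Ulrich, and Fitelson proved that the formula $XCB = e(x,e(e(e(x,y),e(z,y)),z))$, with substitution and detachment, axiomatizes the classical equivalential calculus. Their derivation was found with the program OTTER, and one of its twenty-five steps requires substitution instances nearly three thousand symbols long. We give a proof that can be checked by hand. Five short lemmas show that a provable factor may be deleted from either side of an antecedent, and hence that provable equivalence is an equivalence relation. The symmetry and transitivity formulas then follow in a line each, and completeness follows from the commutative and associative laws. The argument uses no unification and assumes no other axiomatization of the calculus.
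\end{abstract}

\section{Background, Terminology, and History}

Why is the formula
\[
e(x,e(e(e(x,y),e(z,y)),z)) \tag{XCB}
\]
strong enough to yield every law of classical equivalence? Wos, Ulrich, and Fitelson [10, 11] showed that it is, settling a question of Peterson [6]. They suggested that the help of a computer might be indispensable [11, note 3]. Our purpose is to prove their theorem by a short argument about derived rules.

\begin{theorem}
The formulas deducible from $XCB$ by substitution and detachment are exactly the tautologies of the equivalential calculus.
\end{theorem}

\subsection{The Calculus}

Formulas are built from variables with one binary connective $e$. We write $xy$ for $e(x,y)$ and call it a \emph{product}, with \emph{antecedent} $x$ and \emph{consequent} $y$. In this notation $XCB$ is $x(((xy)(zy))z)$, and detachment passes from $xy$ and $x$ to $y$. The formulas $(xy)(yx)$ and $(xy)((yz)(xz))$ are the \emph{symmetry} and \emph{transitivity} formulas.

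If truth is coded by $0$ and falsity by $1$, then $e$ is addition modulo $2$. A formula is therefore a tautology exactly when every variable has an even number of occurrences in it. This criterion goes back to Le\'sniewski [3].

\subsection{Earlier Work}

Single axioms with eleven symbols, the least possible number, were found by {\L}ukasiewicz [4], Meredith [5], Kalman [1], and Winker (see [8]), thirteen in all. After the eliminations in [6] and [8], only $XCB$ was left as a candidate.

The proof in [10, 11] derives the symmetry and transitivity formulas from $XCB$ and then appeals to the known completeness of that pair [9]. It takes twenty-five steps of \emph{condensed detachment}, which is detachment preceded by a most general unification. We recall that Wos later reported a refinement to twenty-two steps in his online notebooks, but we have not been able to confirm the reference. Stickel [7] gave a ten-step derivation of $xx$ from $XCB$. All proofs of the theorem known to us rest on machine-found derivations of this kind.

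Our argument grew out of a study of the derivation in [10]. Section 2 describes the method, and Section 3 gives the complete proof. Section 4 records what is owed to the earlier derivations and recovers the result for condensed detachment.

\section{A Method of Deletion}

Call a formula \emph{provable} if it is deducible from $XCB$ by substitution and detachment. We adopt two conventions.
\begin{itemize}
\item Letters stand for arbitrary formulas, except that \textbf{$r$, $s$, $s'$, and $t$ always stand for provable formulas}.
\item \textbf{$x \to y$ means that $xy$ is provable.} The arrow is a relation between formulas, not a connective. It is not assumed to be reflexive, symmetric, or transitive.
\end{itemize}
Detachment says that if $t \to y$, then $y$ is provable. The axiom says that, for all $x$, $y$, $z$,
\[
X(x,y,z)\colon\qquad x \to ((xy)(zy))z .
\]

Derivations from this axiom tend to accumulate provable subformulas, and these account for much of their bulk. We never need to know what such a subformula is, only that it is provable. So we name it by one letter and show that it behaves like an identity element: each of $ty \to z$ and $yt \to z$ implies $y \to z$. These two deletion rules make the arrow symmetric, and the rest is elementary algebra.

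\section{The Proof}

Two instances of the axiom give a companion to it.

\begin{lemma}
For all $x$, $y$, $z$ there is a provable $s$ such that
\[
Y(x,y,z)\colon\qquad x \to s\bigl(((xy)z)(yz)\bigr).
\]
\end{lemma}

\begin{proof}
Put $g = ((xy)z)(yz)$. Then $X(xy,z,y)$ reads $xy \to gy$, so $s = (xy)(gy)$ is provable. Now $X(x,y,g)$ reads $x \to sg$.
\end{proof}

\begin{lemma}[left deletion]
If $ty \to z$, then $y \to z$.
\end{lemma}

\begin{proof}
$Y(t,y,z)$ reads $t \to s(((ty)z)(yz))$. Detach $t$, then $s$, then $(ty)z$.
\end{proof}

\begin{lemma}
\leavevmode
\begin{enumerate}
\item[(a)] $zt \to z$. Hence, if $z \to t$, then $z$ is provable (reverse detachment).
\item[(b)] $ty \to ty$ and $y \to ty$. Hence a product of provable formulas is provable.
\end{enumerate}
\end{lemma}

\begin{proof}
Detaching $s$ from $X(s,y,z)$ gives
\begin{equation}
(sy)(zy) \to z .
\end{equation}
When $sy$ is provable, Lemma 2 deletes it. Thus
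\begin{equation}
\text{if } s \to y, \text{ then } zy \to z \text{ for every } z.
\end{equation}

(a) The axiom supplies a formula $u$ with $t \to u$. By (2), $tu \to t$. Since $tu$ is itself provable, we may apply (2) to $tu \to t$, and we get $zt \to z$.

(b) By (1), $(ty)(ty) \to t$. Reverse detachment gives $ty \to ty$, and Lemma 2 gives $y \to ty$.

In each part the last assertion follows by detachment.
\end{proof}

The next lemma is the heart of the matter. Its idea is that a formula $v$ must be provable if $y \to c$ and $vy \to c$ for some $y$ and $c$, just as $vy = y$ forces $v = 1$ in a group.

\begin{lemma}[right deletion]
If $yt \to z$, then $y \to z$.
\end{lemma}

\begin{proof}
By detachment, it suffices to prove $v = ((yt)z)(yz)$. The instance $X(yt,z,y)$ reads $yt \to vy$, so $r = (yt)(vy)$ is provable. Then $Y(y,t,vy)$ reads
\[
y \to c, \qquad\text{where } c = s(r(t(vy))).
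\]
Since $c$ has a provable antecedent, $c \to c$ by Lemma 3(b). Deleting $s$, $r$, and $t$ in turn from the left side by Lemma 2, we get
\[
vy \to c .
\]
Finally, $Y(v,y,c)$ reads
\[
v \to s'\bigl(((vy)c)(yc)\bigr).
\]
The factors $s'$, $(vy)c$, and $yc$ are provable, so the right side is provable by Lemma 3(b). Reverse detachment gives $v$.
\end{proof}

\begin{lemma}
The relation $\to$ is an equivalence relation.
\end{lemma}

\begin{proof}
\emph{Symmetry.} Let $z \to y$, and put $s = zy$. Then (1) reads $(sy)s \to z$. Right deletion gives $sy \to z$, and left deletion gives $y \to z$.

\emph{Transitivity.} Let $x \to y$ and $y \to z$. By symmetry and Lemma 3(b), $t = (xy)(zy)$ is provable, and $X(x,y,z)$ reads $x \to tz$. Symmetry, left deletion, and symmetry again give $tz \to x$, $z \to x$, and $x \to z$.

\emph{Reflexivity.} The axiom supplies $u$ with $x \to u$. Then $u \to x$, so $x \to x$.
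\end{proof}

\begin{proof}[Proof of the Theorem]
Every provable formula is a tautology, because $XCB$ is one and both rules preserve tautologies.

For the converse, write $\equiv$ for the equivalence relation $\to$. By Lemma 3, $ty \equiv y \equiv yt$. Hence $X$ and $Y$ become
\[
((xy)(zy))z \equiv x, \qquad ((xy)z)(yz) \equiv x .
\]
If $(xy)z$ is provable, the second of these reduces to $yz \equiv x$. We thus have the rule
\[
\text{if } xy \equiv z, \text{ then } x \equiv yz .
\]
Applying this rule to the same two equivalences gives
\begin{align}
(xy)(zy) &\equiv zx, \\
(xy)z &\equiv (yz)x .
\end{align}
Put $y = z$ in (3) and drop the provable factor $zz$:
\begin{equation}
xz \equiv zx .
\end{equation}
Read from right to left, (3) says that the transitivity formula is provable, and (5) says the same of the symmetry formula.

If $z \equiv x$, then (3) and detachment give $xy \equiv zy$, and (5) then gives $yx \equiv yz$. So a subformula may always be replaced by an equivalent one. Modulo $\equiv$, the product is commutative by (5) and associative by (4) and (5).

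Now let $w$ be a tautology. Pairing off the occurrences of each variable, we obtain $w' \equiv w$, where $w'$ is a product of one or more formulas of the form $pp$. Each $pp$ is provable by Lemma 5, so $w'$ is provable by Lemma 3(b). Detachment gives $w$.
\end{proof}

\section{A Closer Look at the Proof}

\subsection{The Debt to the OTTER Derivation}

Several of our rules appear in [10] as formulas, with a particular provable formula in place of $t$. Let $A$ denote a variant of $XCB$. Clauses 105, 106, 116, and 120 of that paper are
\[
((Ay)(zy))z, \qquad ((Ay)z)(yz), \qquad y(Ay), \qquad ((yA)z)(yz).
\]
They correspond to (1) and to Lemmas 2, 3(b), and 4. Special cases of $zt \to z$ occur as clause 113 and in Stickel's derivation [7]. Clauses 122 and 123 turn $XCB$ around by the two deletions that we use for symmetry. We found the formula $c$ of Lemma 4 by working out the unifier that produces clause 120.

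Reverse detachment is derived in [11, note 5], but only after eighteen steps and with the help of $xx$. The final pairing of variables is the classical route to completeness (compare [3, 4]).

The simplification comes from the companion $Y$ and from proving reverse detachment at the outset, for every provable formula, by using (2) twice. From then on a product of provable formulas is recognized as provable on sight and need not be constructed or matched.

The effect is clearest at clause 120. In [10] it is the fifteenth deduced step. Its premisses have 47 symbols each, and the instances needed to detach one from the other have 2,939 and 2,919 symbols [11, note 3]. Here that work is done by the three displayed lines of Lemma 4. The whole of Section 3 appeals to $X$ eight times and to $Y$ four times, and each substitution can be checked at a glance.

What has been reduced is the reasoning that a reader must follow. Unfolding our lemmas into a formal derivation would bring long formulas back, and we claim no record for the number of condensed detachments.

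\subsection{Condensed Detachment}

The derivation in [10] also shows that condensed detachment alone reaches the symmetry and transitivity formulas. This follows from the Theorem by a general result of Kalman [2], which was not needed above: any formula deducible from a set of axioms by substitution and detachment is a substitution instance of one deducible from that set by condensed detachment.

\begin{corollary}
Suppose that each variable of $w$ occurs exactly twice and that no compound subformula of $w$ occurs more than once. Then, up to renaming of variables, $w$ is deducible from $XCB$ by condensed detachment alone.
\end{corollary}

\begin{proof}
By the Theorem and Kalman's result, $w$ is an instance of a formula $u$ so deducible. Since $u$ is a tautology, each of its variables occurs at least twice. The substitution cannot send a variable of $u$ to a compound formula, for that formula would be repeated in $w$. Nor can it identify two variables of $u$, for their image would occur at least four times. It is therefore a renaming.
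\end{proof}

The corollary covers $xx$, the symmetry and transitivity formulas, and the other thirteen shortest single axioms listed in [10].

\section{Summary}

The strength of $XCB$ lies in the fact that provable factors can be deleted. Two instances of the axiom give deletion on the left. Left deletion gives reverse detachment, and together they give deletion on the right. With both deletions available, provable equivalence is a congruence modulo which the product is commutative and associative, and every tautology is equivalent to a product of provable squares.

\section*{References}

\begin{enumerate}
\item Kalman, J. A., ``A shortest single axiom for the classical equivalential calculus'', \emph{Notre Dame J. Formal Logic} \textbf{19} (1978) 141--144.

\item Kalman, J. A., ``Condensed detachment as a rule of inference'', \emph{Studia Logica} \textbf{42} (1983) 443--451.

\item Le\'sniewski, S., ``Grundz\"uge eines neuen Systems der Grundlagen der Mathematik'', \emph{Fundamenta Mathematicae} \textbf{14} (1929) 1--81.

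\item {\L}ukasiewicz, J., ``The equivalential calculus'', in \emph{Selected Works}, edited by L. Borkowski, North-Holland, Amsterdam, 1970.

\item Meredith, C. A., and Prior, A. N., ``Notes on the axiomatics of the propositional calculus'', \emph{Notre Dame J. Formal Logic} \textbf{4} (1963) 171--187.

\item Peterson, J. G., \emph{The Possible Shortest Single Axioms for EC-Tautologies}, Report 105, Department of Mathematics, University of Auckland, 1977.

\item Stickel, M. E., ``Finding very short proofs'', slides, Artificial Intelligence Center, SRI International, Menlo Park, California.

\item Wos, L., Winker, S., Veroff, R., Smith, B., and Henschen, L., ``Questions concerning possible shortest single axioms for the equivalential calculus: An application of automated theorem proving to infinite domains'', \emph{Notre Dame J. Formal Logic} \textbf{24} (1983) 205--223.

\item Wos, L., ``Meeting the challenge of fifty years of logic'', \emph{J. Automated Reasoning} \textbf{6} (1990) 213--232.

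\item Wos, L., Ulrich, D., and Fitelson, B., ``Vanquishing the XCB question: The methodological discovery of the last shortest single axiom for the equivalential calculus'', arXiv:cs/0211014, 2002.

\item Wos, L., Ulrich, D., and Fitelson, B., ``XCB, the last of the shortest single axioms for the classical equivalential calculus'', arXiv:cs/0211015, 2002.
\end{enumerate}

\end{document}
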